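\documentclass[10pt,leqno]{article}
\usepackage{a4,times,amsmath,amssymb}

\def\e{\varepsilon}
\def\g{\mathfrak g}
\def\h{\mathfrak h}
\def\bb{\mathfrak b}
\def\uu{\mathfrak u}
\def\sx{\mathfrak s}
\def\Ue{{\cal U}_{\varepsilon}({\mathfrak g})}
\def\O{{\cal O}}
\def\w{\dot w}
\def\z{\dot z}
\def\Z{\mathbb Z}
\def\N{\mathbb N}
\def\C{\mathbb C}
\def\Ad{\operatorname{Ad}}
\def\rk{\operatorname{rk}}
\def\Pf{\noindent{\bf Proof. }}
\def\eop{\hfill$\Box$\medskip}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{remark}[theorem]{Remark}

\title{Spherical classes and the dimensions of simple\\ $\Ue$-modules: a short proof}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
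Cantarini, Carnovale and Costantini proved the De Concini-Kac-Procesi
conjecture for the simple $\Ue$-modules attached to spherical conjugacy
classes. We give a short proof of their theorem. We move the module to a
general point of its class, restrict it to a single subalgebra, and read the
divisibility off the leading terms of the central elements of that subalgebra.
No classification, no special representative of the class and no description
of the simple modules of the quantized Borel subalgebra is needed. The order
of $\e$ need not be good.
\end{abstract}

\section*{Introduction}

The study of the quantized enveloping algebra $\Ue$ at a root of unity was
begun by De Concini and Kac in \cite{DK}. Here $\g$ is a complex simple Lie
algebra and $\e$ has odd order $\ell>1$. In \cite{DKP1} De Concini, Kac and
Procesi attached to every simple $\Ue$-module $V$ a conjugacy class $\O_V$ of
the simply connected group $G$ of $\g$, and they conjectured that $\dim V$ is a
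multiple of $\ell^{\frac12\dim\O_V}$. They settled the regular classes in
\cite{DKP2}. Cantarini \cite{Can} treated the spherical unipotent classes in
type $A$ by restricting $V$ to a quantized Borel subalgebra, and this method
was extended to all spherical classes by Cantarini, Carnovale and Costantini
\cite{CCC}. Proofs of the general conjecture, by much heavier methods, have
since been given by Kremnizer \cite{Kr} and Sevostyanov \cite{Se}. We do not
use them.

The present paper contains a short proof of the two theorems of \cite{CCC}.
Fix a Borel subgroup $B$ of $G$. For a conjugacy class $\O$, let $z(\O)$ be the
element of the Weyl group whose Bruhat cell meets $\O$ in a dense subset, and
let $l$ denote the length function. The first theorem is geometric.

\medskip
{\bf Theorem 1.} {\it A conjugacy class $\O$ of $G$, with $z=z(\O)$, is
spherical exactly when $\dim\O=l(z)+\rk(1-z)$.}
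\medskip

The second is the main result. In \cite{CCC} it is stated for good $\ell$, that
is, for odd $\ell$ prime to the bad primes of $\g$. All such $\ell$ satisfy the
hypothesis below.

\medskip
{\bf Theorem 2.} {\it Let $\ell>1$ be odd, and prime to $3$ if $\g$ is of type
$G_2$. Then the dimension of every simple $\Ue$-module $V$ with $\O_V$
spherical is a multiple of $\ell^{\frac12\dim\O_V}$.}
\medskip

The proof of Theorem 1 in \cite{CCC} runs through the list of all spherical
classes. Carnovale \cite{Car} removed the need for the list, and Lu \cite{Lu}
found a direct argument based on the Killing form. As far as we know, the
shortest route to Theorem 2 has so far consisted of three parts:
\begin{enumerate}
\item[(a)] Lu's proof of Theorem 1;
\item[(b)] the existence of a point of $\O\cap B\z B$ in the opposite Borel
subgroup, established in \cite{CCC} separately for unipotent, semisimple and
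mixed classes;
\item[(c)] the theorem of De Concini and Procesi \cite{DP2}, which determines
the simple modules of the quantized Borel subalgebra over every Bruhat cell.
\end{enumerate}

We dispense with (b) and (c). Let $D$ be the subalgebra of $\Ue$ generated by
the Cartan part and by the $l(z)$ negative root vectors attached to $z$. As a
point varies in $\O$, the $\ell$-th powers of these root vectors take generic
values. Hence only the generic $D$-modules matter, and the divisibility of
their dimension follows from a count of leading terms. If one prefers to quote
(c), the use of a general point still removes (b), and Theorem 2 follows from
Theorem 1 in a few lines (Remark \ref{shortcut}).

Several ingredients are borrowed. The orthogonality argument in Theorem
\ref{orbit} is Lu's. We only merge the two lemmas of \cite[\S2.1]{Lu} into one
linear computation, which also shows that $z$ is an involution, a fact known
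from \cite{CCC,Car,CLT}. The algebra $D$, its degeneration to a
$q$-commutative algebra and the computation of the resulting skew form by
reflections go back to \cite{DK,DKP2,DKP3}. Counting a rank by leading terms is
a standard device of valuation theory. Lemma \ref{dense} is a weak form of the
known birational parametrizations of Schubert cells (cf.\ \cite{BZ}). Our
contribution is to show that these elementary pieces already prove Theorem 2.
The results we quote without proof, apart from textbook facts on algebraic
groups, are listed in \S\ref{strategy}.

Section 1 fixes the notation. Section 2 contains all the geometry, including
the proof of Theorem 1. Theorem 2 is proved in Section 3.

\section{Preliminaries}\label{prelim}

Let $G$ be a connected complex algebraic group whose Lie algebra $\g$ is simple
of rank $n$. We fix opposite Borel subgroups $B=TU$ and $B^-=TU^-$, and we write
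$\h$, $\bb$, $\uu$ for the Lie algebras of $T$, $B$, $U$. The simple roots are
$\alpha_1,\dots,\alpha_n$, the root and weight lattices are $Q\subseteq P$, and
the invariant form is normalized so that $(\alpha,\alpha)=2$ for short roots.
For a root $\alpha$ we denote by $\g_\alpha$ the root space, by $x_\alpha(t)$
the elements of the root subgroup and by $s_\alpha$ the reflection.

For $w$ in the Weyl group $W$, let $\w$ be a representative in $N(T)$ and put
$$d(w)=l(w)+\rk(1-w),$$
where the rank is taken on $\h$. If $w^2=1$ then $d(w)$ is even, because
$(-1)^{l(w)}=\det w=(-1)^{\rk(1-w)}$.

Whenever an element $w$ of length $k$ is under discussion, we choose a reduced
expression $s_{\alpha_{i_1}}\cdots s_{\alpha_{i_N}}$ of the longest element of
$W$ whose first $k$ factors have product $w$. We set
$\beta_j=s_{\alpha_{i_1}}\cdots s_{\alpha_{i_{j-1}}}(\alpha_{i_j})$. Then
$\beta_1,\dots,\beta_N$ are the positive roots, the first $k$ of them are those
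made negative by $w^{-1}$, and $w=s_{\beta_k}\cdots s_{\beta_1}$. Each element
$g$ of the big cell $\Omega=U^-B$ has a unique expression
\begin{equation}\label{coord}
g=x_{-\beta_N}(y_N)\cdots x_{-\beta_1}(y_1)\,b,\qquad y_j\in\C,\quad b\in B.
\end{equation}
We regard $y_1,\dots,y_N$ as regular functions on $\Omega$.

\begin{definition}
A conjugacy class of $G$ is called spherical if it contains a dense orbit for
the conjugation action of $B$.
\end{definition}

\section{Spherical conjugacy classes}

A conjugacy class $\O$ is irreducible, so exactly one cell $B\z B$ meets it in
a dense open subset. This defines $z=z(\O)$. Every $B$-orbit in a cell $B\w B$
meets $\w B$, since $b_1\w b_2$ is conjugate under $B$ to $\w b_2b_1$.

\subsection{The dimension formula}

\begin{theorem}\label{orbit}
Let $x\in\O\cap\w B$. Then $\dim B.x\geq d(w)$. If $B.x$ is dense in $\O$, then
equality holds and $w^2=1$.
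\end{theorem}

\Pf Write $x=\w b$, let $\g^x$ be the fixed space of $\Ad(x)$, and put
$$\sx=\{\xi\in\bb\mid \Ad(x)\xi-\xi\in\uu\}.$$
As $\Ad(b)$ is trivial on $\bb/\uu$, an element $\xi\in\bb$ lies in $\sx$ if and
only if $\eta=\Ad(b)\xi$ satisfies $\Ad(\w)\eta-\eta\in\uu$. Therefore
$$\Ad(b)\,\sx=\ker(1-w)\oplus\bigoplus_{\alpha>0,\ w\alpha>0}\g_\alpha ,$$
and $\sx$ has codimension $d(w)$ in $\bb$. The inequality follows from
$\bb\cap\g^x\subseteq\sx$.

Suppose that $B.x$ is dense, so that $\g=\bb+\g^x$. For $\xi\in\sx$, the vector
$\Ad(x)\xi-\xi$ is orthogonal to $\bb$ for the Killing form, because it lies in
$\uu$. It is orthogonal to $\g^x$, because $\Ad(x)$ is an isometry. Hence it is
zero. Thus $\sx=\bb\cap\g^x$ and $\dim B.x=d(w)$.

Now let $\alpha>0$, $w\alpha>0$ and $0\neq e\in\g_\alpha$. Then
$\xi=\Ad(b)^{-1}e$ lies in $\sx$, so $\xi=\Ad(x)\xi=\Ad(\w)e\in\g_{w\alpha}$.
But $\xi$ has a nonzero component in $\g_\alpha$, whence $w\alpha=\alpha$. So
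$w$ fixes every root whose sign it preserves. It therefore permutes the other
roots, and it reverses their signs. Hence $w^2$ preserves all signs, and
$w^2=1$. \eop

We obtain Theorem 1 in the following form.

\begin{corollary}\label{formula}
The class $\O$ is spherical if and only if $\dim\O=d(z(\O))$. In this case
$z(\O)$ is an involution or the identity.
\end{corollary}

\Pf Let $z=z(\O)$. If $\dim\O=d(z)$, the $B$-orbit of any $x\in\O\cap\z B$ has
dimension at least $\dim\O$, so it is dense. Conversely, a dense $B$-orbit
meets the open set $\O\cap B\z B$. It therefore meets $\z B$, and Theorem
\ref{orbit} applies. \eop

\subsection{General points of a class}

\begin{lemma}\label{dense}
Let $\O$ be a conjugacy class meeting $B\w B$, and let $k=l(w)$. No nonzero
polynomial in $y_1,\dots,y_k$ vanishes identically on $\O\cap\Omega$.
\end{lemma}

\Pf The group $U'=U^-\cap\w U^-\w^{-1}$ is the product of the root subgroups of
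$-\beta_N,\dots,-\beta_{k+1}$. So a polynomial $p$ in $y_1,\dots,y_k$ is a
function on $\Omega$ invariant under $U'$ on the left and under $B$ on the
right. If $p$ vanishes on $\O\cap\Omega$, then it vanishes on
$(U'\O B)\cap\Omega$. Since $\O$ meets $\w B$ and is stable under conjugation
by $B$, we have $\O B\supseteq B\w B$. Hence
$$U'\O B\ \supseteq\ U'\,(U\cap\w U^-\w^{-1})\,\w B\ =\ \w U^-B.$$
The last set is open and dense in $G$, so $p=0$. \eop

\begin{remark}{\rm
Statement (b) of the Introduction will not be used, but it also has a short
proof, valid for every class. Choose $x\in\O\cap B^-$. The set of $g\in G$ with
$gxg^{-1}\in B\z B$ is open and nonempty, so it contains a product $bb'$ with
$b\in B$ and $b'\in B^-$. Then $b'xb'^{-1}\in\O\cap B^-\cap B\z B$. With
Corollary \ref{formula}, this shows that every spherical class is well-placed
in the sense of \cite{CCC}.}
\end{remark}

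\section{The DKP-conjecture for spherical classes}

From now on $G$ is simply connected and $\ell$ is as in Theorem 2. In
particular $2$ and the integers $(\beta,\beta)/2$, for $\beta$ a root, are
invertible modulo $\ell$.

\subsection{Strategy of the proof}\label{strategy}

Let $\Ue$ be the simply connected quantized enveloping algebra of \cite{DKP1},
with Cartan generators $K_\lambda$, $\lambda\in P$. Let $F_j$ be the root vector
of weight $-\beta_j$ defined by the reduced expression chosen in Section
\ref{prelim}. We shall use three basic facts about $\Ue$. The last two are also
the starting point of \cite{CCC}.

\begin{itemize}
\item[(i)] (\cite[\S1.7, \S3]{DK}, \cite{LS}; see also \cite{DP1}.) The
monomials $F_1^{a_1}\cdots F_N^{a_N}K_\lambda$ are linearly independent, and the
elements $F_j^\ell$ and $K_{\ell\lambda}$ are central. We have
$K_\lambda K_\mu=K_{\lambda+\mu}$ and
\begin{equation}\label{rel}
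K_\lambda F_j=\e^{-(\lambda,\beta_j)}F_jK_\lambda,\qquad
F_jF_i=\e^{\sigma(\beta_i,\beta_j)}F_iF_j+R_{ij}\quad(i<j).
\end{equation}
Here $R_{ij}$ is a linear combination of ordered monomials in
$F_{i+1},\dots,F_{j-1}$, and $\sigma=\pm1$ is a fixed sign which depends only on
conventions.

\item[(ii)] (\cite{DKP1}, \cite[\S4]{DKP2}.) A simple module $V$ is finite
dimensional, and its central character determines a point
$\varphi(V)\in\Omega$, independent of the reduced expression. With a suitable
scaling of the maps $x_{-\beta_j}$, the coordinate $y_j$ of $\varphi(V)$ in
(\ref{coord}) is the scalar by which $F_j^\ell$ acts on $V$. By definition,
$\O_V$ is the conjugacy class of $\varphi(V)$.

\item[(iii)] (The quantum coadjoint action, \cite[\S6.1, \S6.6]{DKP1}.) For
every $g\in\O_V\cap\Omega$ there is a simple module $V'$ with $\varphi(V')=g$
and $\dim V'=\dim V$.
\end{itemize}

We also need a standard consequence of the fact that the Azumaya locus is open
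and nonempty (\cite[III.1.6, III.1.7]{BG}).

\begin{itemize}
\item[(iv)] Let $D$ be a $\C$-algebra without zero divisors which is a finite
module over a finitely generated central subalgebra $C$. The rank of $D$ over
its centre is a square $\delta^2$. There is a nonzero $f\in C$ such that every
simple $D$-module not killed by $f$ has dimension $\delta$.
\end{itemize}

By (iii) and Lemma \ref{dense}, we may impose on $V$ any nonempty open
condition on the coordinates $y_1,\dots,y_{l(z)}$. The next subsection shows
that one such condition forces the required divisibility.

\subsection{Generic modules}

\begin{proposition}\label{generic}
Let $w\in W$ satisfy $w^2=1$, and let $k=l(w)$. There is a nonzero polynomial
$p$ in $k$ variables such that $\ell^{d(w)/2}$ divides the dimension of every
simple $\Ue$-module on which $p(F_1^\ell,\dots,F_k^\ell)$ is nonzero.
\end{proposition}

\Pf By (i), the monomials $F^aK_\lambda=F_1^{a_1}\cdots F_k^{a_k}K_\lambda$, with
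$(a,\lambda)\in\N^k\times P$, form a basis of a subalgebra $D$. Let $C$ be the
central subalgebra generated by $F_1^\ell,\dots,F_k^\ell$ and the
$K_{\ell\lambda}$, and put
$$\Gamma=(\Z/\ell\Z)^k\times P/\ell P.$$
For each $\gamma\in\Gamma$ choose a monomial $m_\gamma$ with exponent in the
class $\gamma$ and with all $a_j<\ell$. The $m_\gamma$ form a basis of $D$ over
$C$.

Order $\N^k\times P$ lexicographically, comparing first $a_1$, then
$a_2,\dots,a_k$, and finally $\lambda$ with respect to a total ordering of the
group $P$. For $0\neq u\in D$ let $\deg u$ be the largest exponent occurring in
$u$, and let $\nu(u)$ be its class in $\Gamma$. The monomials of $R_{ij}$ are
smaller than $F_iF_j$, and the ordering of $\N^k$ is a well-ordering compatible
with addition. By induction, leading terms therefore multiply according to
(\ref{rel}) with the $R_{ij}$ omitted. In particular $D$ has no zero divisors
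and $\nu(uv)=\nu(u)+\nu(v)$.

Let $Z$ be the centre of $D$, and let $\delta^2$ be the rank of $D$ over $Z$. The
set $S=\nu(Z\setminus\{0\})$ is closed under addition, so it is a subgroup of the
finite group $\Gamma$.

\medskip
{\em Step 1.} We have $\delta^2=|\Gamma|/|S|$.

\noindent
The map $\nu$ is zero on $C\setminus\{0\}$, so elements with distinct values of
$\nu$ are linearly independent over $C$. Thus $Z$ has rank at least $|S|$ over
$C$. For the same reason, the value of $\nu$ on a nonzero sum
$\sum c_\gamma m_\gamma$, with $c_\gamma\in C$, is one of the $\gamma$ for which
$c_\gamma\neq0$. So the projection of $Z$ to $\bigoplus_{\gamma\in S}Cm_\gamma$
is injective, and the rank of $Z$ over $C$ is exactly $|S|$. The rank of $D$
over $C$ is $|\Gamma|$, and the claim follows.

\medskip
{\em Step 2.} The projection to $P/\ell P$ embeds $S$ in the kernel of
$1-w:P/\ell P\to Q/\ell Q$.

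\noindent
Let $u\in Z$ be nonzero, of degree $(a,\lambda)$. Comparing the leading terms of
$uK_\mu$ and $K_\mu u$ gives $(\mu,\sum_i a_i\beta_i)\equiv0\pmod\ell$ for all
$\mu\in P$. Taking for $\mu$ the fundamental weights, we get
\begin{equation}\label{weight}
\sum_{i=1}^k a_i\beta_i\in\ell Q.
\end{equation}
Comparing the leading terms of $uF_j$ and $F_ju$ gives
$$\Big(\sigma\lambda+\sum_{i<j}a_i\beta_i-\sum_{i>j}a_i\beta_i,\ \beta_j\Big)
\equiv0\pmod\ell .$$
Put $\lambda_j=\sigma\lambda+2\sum_{i\leq j}a_i\beta_i$ for $0\leq j\leq k$. By
(\ref{weight}), the last congruence reads
$(\lambda_{j-1}+a_j\beta_j,\beta_j)\equiv0$. Dividing by $(\beta_j,\beta_j)/2$
we obtain
\begin{equation}\label{rec}
2a_j\equiv-\langle\lambda_{j-1},\beta_j^\vee\rangle\pmod\ell .
\end{equation}
Hence $\lambda_j\equiv s_{\beta_j}\lambda_{j-1}$ modulo $\ell Q$, and so
$\lambda_k\equiv w\lambda_0$. On the other hand $\lambda_k\equiv\lambda_0$ modulo
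$\ell Q$ by (\ref{weight}). Thus $(1-w)\lambda\in\ell Q$. Moreover, if
$\lambda\in\ell P$, then (\ref{rec}) shows by induction on $j$ that $\ell$
divides every $a_j$. This proves injectivity.

\medskip
{\em Step 3.} The integer $\delta$ is a multiple of $\ell^{d(w)/2}$.

\noindent
By Steps 1 and 2, $\delta^2$ is a multiple of $\ell^k|I|$, where $I$ is the image
of $1-w:P/\ell P\to Q/\ell Q$. Since $w^2=1$, the module $Q\otimes\Z[1/2]$ is the
direct sum of the eigenspaces $Q_+$ and $Q_-$ of $w$. The second is free of rank
$\rk(1-w)$, and $1-w$ acts on it as multiplication by $2$. As $\ell$ is odd, $I$
contains the subgroup $Q_-/\ell Q_-$ of $Q/\ell Q$, whose order is
$\ell^{\rk(1-w)}$. So $\ell^{d(w)}$ divides $\delta^2$.

\medskip
To conclude, take $f\in C$ as in (iv) and write
$f=\sum_\lambda p_\lambda(F_1^\ell,\dots,F_k^\ell)K_{\ell\lambda}$. Let $p$ be any
of the nonzero polynomials $p_\lambda$, and let $V$ be a simple $\Ue$-module on
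which $p(F_1^\ell,\dots,F_k^\ell)$ is nonzero. The summands of $f$ act on $V$ by
scalars $c_\lambda$, not all zero.

For $t\in T$, the map $F^aK_\lambda\mapsto\lambda(t)F^aK_\lambda$ is an
automorphism of $D$. On the $D$-module $V$ twisted by this automorphism, $f$
acts by the scalar $\sum_\lambda c_\lambda\lambda(t)^\ell$. By linear
independence of characters, this scalar is nonzero for some $t$. For such a $t$,
all composition factors of the twisted module have dimension $\delta$. Hence
$\delta$ divides $\dim V$, and Step 3 completes the proof. \eop

\subsection{Conclusion and remarks}

We can now prove Theorem 2.

\begin{theorem}\label{main}
Let $V$ be a simple $\Ue$-module with $\O_V$ spherical. Then $\dim V$ is a
multiple of $\ell^{\frac12\dim\O_V}$.
\end{theorem}

\Pf Let $z=z(\O_V)$. By Corollary \ref{formula}, $z^2=1$ and $d(z)=\dim\O_V$. Let
$p$ be the polynomial given by Proposition \ref{generic} for $w=z$. By Lemma
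\ref{dense} there is a point $g\in\O_V\cap\Omega$ at which
$p(y_1,\dots,y_{l(z)})\neq0$. By (iii) there is a simple module $V'$ with
$\varphi(V')=g$ and $\dim V'=\dim V$. By (ii), Proposition \ref{generic} applies
to $V'$. \eop

\begin{remark}\label{shortcut}{\rm
For good $\ell$ one may replace Lemma \ref{dense} and Proposition \ref{generic}
by the theorem of \cite{DP2} used in \cite{CCC} (see also
\cite[\S2.3]{BrGo}). It states that a simple module of the quantized Borel
subalgebra whose central character lies in $B^-\cap B\w B$ has dimension
$\ell^{d(w)/2}$. Even then no point of $\O_V\cap B^-$ is required. Indeed
$\O_V\cap\Omega$ and $\O_V\cap B\z B$ are dense and open in $\O_V$, so by (iii)
we may assume that $\varphi(V)=yb\in B\z B$, with $y\in U^-$ and $b\in B$. Then
$y\in B\z B$ as well. Up to a factor in $T$ and inversion, $y$ is the central
character of $V$ restricted to the Borel subalgebra generated by the $F_j$ and
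the $K_\lambda$. So every composition factor of this restriction has dimension
$\ell^{d(z)/2}=\ell^{\frac12\dim\O_V}$.}
\end{remark}

\begin{remark}{\rm
For an arbitrary $w$, the order of the group $I$ in Step 3 may be smaller than
$\ell^{\rk(1-w)}$ when $\ell$ is divisible by a bad prime. This cannot happen if
$w^2=1$ and $\ell$ is odd, which explains why Theorem 2 does not require $\ell$
to be good.}
\end{remark}

\end{document}
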